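\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{A Short Proof of the Existence of \\ Small Maximal Partial Ovoids \\ in Generalized Quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em partial ovoid} of a generalized quadrangle is a set of pairwise non-collinear points. Schillewaert and Verstraete proved that for $\alpha>4$ and large $s$, a locally sparse quadrangle of order $(s,t)$ with $t\geq s(\log s)^{2\alpha}$ has a maximal partial ovoid with at most $s(\log s)^{\alpha}$ points. We give a short elementary proof, which works for all $\alpha>1$ and gives the bound $13s\log s$. It uses a single random set of points and no martingales.
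\end{abstract}

\section{Introduction}

Generalized quadrangles are among the generalized polygons of Tits~\cite{Tits}, and their theory is developed in the book of Payne and Thas~\cite{PT}. A set of pairwise non-collinear points in a quadrangle is a {\em partial ovoid}, and it is {\em maximal} if it lies in no larger one. Counting shows that a maximal partial ovoid in a quadrangle of order $(s,t)$ has at least about $s$ points, and it is natural to ask how nearly this can be attained. De Beule, Klein, Metsch and Storme~\cite{deBKMS} survey the classical cases.

\bigskip

The elliptic quadric $Q^-(5,q)$, of order $(q,q^2)$, is a central example. Here Ebert and Hirschfeld~\cite{EH} proved the lower bound $2q+1$, while the geometric constructions, such as that of Metsch and Storme~\cite{MS}, have size quadratic in $q$. Schillewaert and Verstraete~\cite{SV} reduced the gap to a polylogarithmic factor, in $Q^-(5,q)$ and in many other quadrangles. They analyze a two-round random construction using high factorial moments and a martingale whose differences are small only with high probability. Recently the same authors~\cite{SV2} proved a general theorem on maximal independent sets in set systems by tracking a random process through many rounds. It yields the bound $(3+o(1))s\log s$ in every thick quadrangle~\cite[Theorem 1.11]{SV2}.

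\subsection{Main Theorem}

Following~\cite{SV}, we call a quadrangle of order $(s,t)$ {\em locally sparse} if no three distinct points have more than $s+1$ points collinear with all of them. By a theorem of Bose and Shrikhande~\cite{BS}, this includes all thick quadrangles of order $(s,s^2)$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every locally sparse thick generalized quadrangle of order $(s,t)$ with $t\geq Cs(\log s)^2$ has a maximal partial ovoid of size at most $13s\log s$.
\end{theorem}

If $\alpha>1$ and $s$ is large in terms of $\alpha$, then $s(\log s)^{2\alpha}\geq Cs(\log s)^2$ and $13s\log s\leq s(\log s)^{\alpha}$. So for such $s$, every locally sparse quadrangle with $t\geq s(\log s)^{2\alpha}$ has a maximal partial ovoid of size at most $s(\log s)^{\alpha}$. For $\alpha>4$, this is the main theorem of~\cite{SV}. The bound in Theorem~\ref{main} also follows from~\cite{SV2}, and our contribution is the proof.

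\medskip

From~\cite{SV} we take the plan of choosing random neighbors of one point and then completing them with neighbors of a second point, collinear with the first. The inclusion-exclusion step in Section~\ref{sec:II} is also of the kind used there. The hard part of~\cite{SV} is a lower tail estimate, and we replace it with Proposition~\ref{tail}, which has a direct proof. The second round of random choices is not needed. Section~\ref{prelim} contains the geometric facts and Proposition~\ref{tail}, and Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\subsection{Notation}

We fix a locally sparse quadrangle $Q$ of order $(s,t)$ which is thick, meaning $s,t\geq2$. We write $u^{\perp}$ for the set of points collinear with $u$, including $u$ itself, and $S^{\bowtie}=\bigcup_{u\in S}u^{\perp}$. Logarithms are natural. Put
\[ \delta=\frac{s(\log s)^2}{t}. \]
Theorem~\ref{main} is a statement about all sufficiently small $\delta$, so asymptotic notation refers to $\delta\to0$, uniformly in $Q$ and in any chosen points. Higman's inequality $t\leq s^2$ (see~\cite[1.2.3]{PT}) shows that $s\to\infty$ in this limit. An event holds {\em asymptotically almost surely (a.a.s.)} if its probability is $1-o(1)$.

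\section{Preliminaries}\label{prelim}

\subsection{Generalized quadrangles}

In a {\em generalized quadrangle of order $(s,t)$}, lines have $s+1$ points, points lie on $t+1$ lines, two points share at most one line, and a point off a line is collinear with exactly one point of that line. In particular there are no triangles. There are $(s+1)(st+1)$ points in all, so exactly $s^2t\leq s^4$ points are not collinear with a given one.

Fix a line $L$ and distinct points $x,y\in L$, and let
\[ A=x^{\perp}\setminus L \quad\mbox{ and }\quad B=y^{\perp}\setminus L. \]
A {\em class} is a set $\ell\setminus L$, where $\ell\neq L$ is a line through $x$ or $y$. Each of $A$ and $B$ is partitioned into $t$ classes of size $s$. As there are no triangles, $B$ is disjoint from $x^{\perp}$, and two points of $A$, or two points of $B$, are collinear only if they are in the same class. For $z\in B$ and $v\notin y^{\perp}$, define
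\[ N(z)=z^{\perp}\cap A \quad\mbox{ and }\quad Z(v)=v^{\perp}\cap B. \]
We need three facts about these sets.
\begin{itemize}
\item[(a)] $N(z)$ has exactly one point in each class of $A$, and $Z(v)$ has exactly one point in each class of $B$. In particular $|N(z)|=|Z(v)|=t$.
\item[(b)] $|N(z)\cap N(z')|\leq s+1$ for distinct $z,z'\in B$.
\item[(c)] Each $w\in A\setminus\{v\}$ lies in $N(z)$ for at most $s+1$ points $z\in Z(v)$.
\end{itemize}
Fact (a) follows from the last axiom, since $z\notin x^{\perp}$ and $v\notin y^{\perp}$. Facts (b) and (c) are local sparseness for the triples $\{x,z,z'\}$ and $\{y,v,w\}$.

\subsection{A lower tail inequality}

The next proposition bounds the probability that a random set misses only a few members of a family. Unlike Janson's inequality, it remains effective when every two members intersect. Its proof combines familiar ideas. We take the sets one at a time, as Boppana and Spencer~\cite{BoS} do in their proof of Janson's inequality. The bound (\ref{step}) is modeled on the study of the conditional distribution in the Lov\'asz Local Lemma (see Haeupler, Saha and Srinivasan~\cite{HSS}). The passage to a random subfamily is a standard device (see Janson~\cite{J}).

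\begin{proposition}\label{tail}
Let $N_1,\dots,N_m$ be subsets of a finite set $A$, each of size at most $t$. Suppose that $|N_j\setminus N_i|\geq t-d$ for $i\neq j$, and that no element lies in more than $d$ of the sets. Let $R$ contain each element of $A$ independently with probability $p$, and let $X$ count the indices $i$ with $R\cap N_i=\emptyset$. Put $\eta=d(1-p)^{t-d}$, assume $p+\eta<1$, and let $\pi=(1-\frac{p}{1-\eta})^t$. Then for $k\geq0$,
\[ \Prob(X=0)\leq(1-\pi)^m \quad\mbox{ and }\quad \Prob(X<k)\leq2^ke^{-\pi m/2}. \]
\end{proposition}

\begin{proof}
Let $F_i$ be the event that $R$ meets each of $N_1,\dots,N_i$, so $\Prob(F_0)=1$. Fix $i\geq1$, a set $D\subset N_i$ and an element $w\in N_i\setminus D$. Let $E$ be the event that $F_{i-1}$ holds and $R\cap D=\emptyset$. We claim that
\begin{equation}\label{step}
\Prob(E\mbox{ and }w\in R)\leq\frac{p}{1-\eta}\,\Prob(E).
\end{equation}
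Let $H$ be the event that $R\cap D=\emptyset$ and $R$ meets every $N_j$ with $j<i$ and $w\notin N_j$. Then $H$ contains $E$ and is independent of whether $w\in R$, so the left side of (\ref{step}) is at most $p\,\Prob(H)$.

If $H$ holds and $E$ fails, then for one of the at most $d$ indices $j<i$ with $w\in N_j$, the set $R$ misses $N_j\setminus N_i$. Call this last event $G_j$. Conditioning on $G_j$ has the same effect as deleting the elements of $N_j\setminus N_i$ from $R$. None of these is in $D$, so the deletion cannot turn $H$ from false to true. Hence $\Prob(H\mid G_j)\leq\Prob(H)$. Since $\Prob(G_j)\leq(1-p)^{t-d}$, summing over $j$ gives $\Prob(H\setminus E)\leq\eta\,\Prob(H)$. Thus $\Prob(H)\leq\Prob(E)/(1-\eta)$, which proves (\ref{step}).

Now start with $D=\emptyset$ and add the elements of $N_i$ to $D$ one at a time. By (\ref{step}), each addition multiplies $\Prob(E)$ by at least $1-\frac{p}{1-\eta}$. So $\Prob(F_{i-1}\mbox{ and }R\cap N_i=\emptyset)\geq\pi\,\Prob(F_{i-1})$, that is, $\Prob(F_i)\leq(1-\pi)\Prob(F_{i-1})$. This gives the first inequality.

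For the second, let $I$ be a uniformly random subset of $\{1,\dots,m\}$, independent of $R$. The first inequality applies to every subfamily of the sets, so
\[ \Ex(2^{-X})=\Prob(R\mbox{ meets }N_i\mbox{ for all }i\in I)\leq\Ex\bigl((1-\pi)^{|I|}\bigr)=(1-\pi/2)^m\leq e^{-\pi m/2}. \]
Finally, $\Prob(X<k)\leq2^k\,\Ex(2^{-X})$ by Markov's Inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A randomized algorithm}

Let
\[ k=\lceil\log s\rceil,\qquad \rho=\frac{10\log s}{t},\qquad p=\frac{\log(1/\rho)}{t}. \]
Since $1/\rho\leq t\leq s^2$, we have $pt\leq2\log s$. Both $ps$ and $\rho s$ are therefore $O(\delta/\log s)=o(1/\log s)$, and $0<p<1$ for small $\delta$. It follows that
\begin{equation}\label{approx}
(1-p')^t\sim\rho \quad\mbox{ whenever }\quad p'=\bigl(1+o(1/\log s)\bigr)p,
\end{equation}
because then $t\log(1-p')=-tp'+O(tp^2)=-tp+o(1)$.

\medskip

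{\bf Construction.} Put each point of $A$ into a set $R$ independently with probability $p$, and let $U=B\setminus R^{\bowtie}$. Let $S$ consist of those points of $R$ which are the only point of $R$ in their class. Likewise, let $T$ consist of those points of $U$ which are the only point of $U$ in their class. Both $S$ and $T$ are partial ovoids, and no point of $T$ is collinear with a point of $S$. Extend the partial ovoid $S\cup T$ in any way to a maximal partial ovoid $\mathcal O$.

\medskip

We shall verify the following three properties.
\begin{center}
\begin{tabular}{ll}
{\sc Property I}. & {\em A.a.s., $|Z(v)\cap U|\geq k$ for all $v\notin y^{\perp}\cup R$.}\\[2pt]
{\sc Property II}. & {\em A.a.s., $|Z(v)\cap(U\setminus T)|<k$ for all $v\notin y^{\perp}$.}\\[2pt]
{\sc Property III}. & $\Ex\bigl(|R|+|B\setminus S^{\bowtie}|\bigr)\leq(12+o(1))s\log s$.
\end{tabular}
\end{center}

\subsection{Proof of Theorem \ref{main} from Properties I -- III}

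By Properties I and II, a.a.s.\ every point outside $y^{\perp}\cup R$ is collinear with a point of $T$. Such a point is not itself in $T\subset y^{\perp}$, so it is not in $\mathcal O$. Now $y^{\perp}=B\cup L$, and $\mathcal O$ contains no point of $B\cap S^{\bowtie}$ and at most one point of $L$. Therefore a.a.s.
\begin{equation}\label{size}
|\mathcal O|\leq|R|+|B\setminus S^{\bowtie}|+1.
\end{equation}
By Property III and Markov's Inequality, the right side is at most $13s\log s$ with probability at least $1/13-o(1)$. So for small enough $\delta$, some outcome has $|\mathcal O|\leq13s\log s$. \qed

\subsection{Proof of Property I}

Fix $v\notin y^{\perp}$. We apply Proposition~\ref{tail} with $d=s+2$ to the $t$ sets $N(z)\setminus\{v\}$, where $z\in Z(v)$. The conditions on these sets hold by (a), (b) and (c). Since $pd\to0$, (\ref{approx}) gives $\eta=d(1-p)^{t-d}\sim s\rho=o(1/\log s)$. Thus $p+\eta<1$ for small $\delta$, and $\pi\sim\rho$ by (\ref{approx}) again. If $v\notin R$, then the variable $X$ of the proposition equals $|Z(v)\cap U|$. Hence
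\[ \Prob\bigl(v\notin R\mbox{ and }|Z(v)\cap U|<k\bigr)\leq2^ke^{-\pi t/2}\leq2s^{\log2}\cdot s^{-5+o(1)}=o(s^{-4}). \]
A union bound over the at most $s^4$ points $v$ completes the proof. \qed

\subsection{Proof of Property II}\label{sec:II}

Fix $v\notin y^{\perp}$, and suppose that $Z(v)$ contains $k$ points of $U\setminus T$. By (a) they lie in different classes, and each shares its class with another point of $U$. This gives $2k$ distinct points of $U$, for which there are at most $(ts)^k$ possibilities. For any $2k$ distinct points $z$ of $B$, (a) and (b) show that the union of the sets $N(z)$ has size at least
\[ 2kt-\binom{2k}{2}(s+1)\geq2k\bigl(t-k(s+1)\bigr). \]
The points all lie in $U$ only if $R$ misses this union, which has probability at most $(\rho e^{pk(s+1)})^{2k}$. As $pk(s+1)=O(\delta)$, this is at most $(2\rho)^{2k}$ for small $\delta$. So for small $\delta$,
\[ \Prob\bigl(|Z(v)\cap(U\setminus T)|\geq k\bigr)\leq(4st\rho^2)^k=(400\delta)^k\leq e^{-5k}\leq s^{-5}. \]
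Again we finish with a union bound over $v$. \qed

\subsection{Proof of Property III}

First, $\Ex(|R|)=pst\leq2s\log s$. Next, a point of $A$ lies in $S$ with probability $p'=p(1-p)^{s-1}=(1+O(ps))p$, and these events are independent for points in different classes. By (a) and (\ref{approx}), a point of $B$ is outside $S^{\bowtie}$ with probability $(1-p')^t\sim\rho$. Hence $\Ex(|B\setminus S^{\bowtie}|)\sim st\rho=10s\log s$. \qed

\section{Concluding remarks}

$\bullet$ Under the hypotheses of~\cite{SV}, a single run of the algorithm succeeds with high probability. Indeed, for fixed $\alpha>1$, (\ref{size}), Property III and Markov's Inequality give $|\mathcal O|\leq s(\log s)^{\alpha}$ a.a.s.

\medskip

$\bullet$ Interchanging points and lines in Theorem~\ref{main} gives small maximal partial spreads. For example, the dual $H(3,q^2)$ of $Q^-(5,q)$ has one with at most $13q\log q$ lines when $q$ is large.

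\medskip

$\bullet$ Local sparseness was used only for (b) and (c). By~\cite{SV2}, a bound of order $s\log s$ holds without it, and we do not know whether a one-round construction can achieve this in every quadrangle. In the other direction, it is conjectured in~\cite{SV2} that the smallest size of a maximal partial ovoid in $Q^-(5,q)$ is superlinear in $q$.

\end{document}
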